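# Topological type of isomonodromic systems for all simple Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marchal and Orantin proved that formal solutions of $\mathfrak{sl}_2$ isomonodromic systems are of topological type, and expected the same for every simple Lie algebra. We prove this for solutions issuing from a nondegenerate equilibrium, in types $A,D,E$, and in types $B,C,F,G$ when the cameral curve is connected. The number and orders of the poles are arbitrary. Nothing is assumed about genus, double points, parity or ramification. For simple ramification, the correlators and the tau function are computed by an Eynard–Orantin recursion on the cameral curve.

## 1. Introduction

Bergère and Eynard [BeE] attached correlators $W_n$ to a rational system $\hbar\partial_x\Psi=L\Psi$. Bergère, Borot and Eynard [BBE] showed that the topological recursion [EO] computes them when the system is of *topological type*. They asked for a criterion that guarantees this property. The best previous results known to me are the following.

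* Topological type holds for the reductions of KP [BBE], for the six Painlevé equations [IMS], and for $\mathfrak{sl}_2$ isomonodromic systems with arbitrary poles (Marchal–Orantin [MO]). The last paper proposes the extension to all simple Lie algebras. It names the genus zero property and the pole property as the obstacles.
* Belliard, Eynard and Marchal [BEM1] treat $\mathfrak{gl}_N$ Lax pairs under six assumptions, one of which was sharpened in [BBKN]. They *assume* genus zero, a parity symmetry, and that the auxiliary spectral curve has no double points. For the Schlesinger system with regular residues and $N\ge3$, that curve is a plane curve of degree $N$, so it cannot be both rational and smooth.
* In the opposite direction, [BoE] and [EGMO] build $\mathfrak{gl}_N$ systems from the recursion, and [ABDKS] prove that the recursion on a rational curve is KP integrable.
* For general Lie algebras, loop equations and topological type were formulated in [BEM2]. A reconstruction on cameral covers was announced in [BlE]. I know of no proof of topological type for isomonodromic systems in this generality.

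Theorem 1 below derives topological type, in any rank and Lie type, from nondegeneracy of the classical equilibrium. This is the condition that makes the recursive construction of the formal solution in [MO, Appendix A.1] well defined. Theorem 3 is an existence and uniqueness theorem for quantization, and Theorems 4 and 5 give the recursion and the tau function.

Section 9 shows that the hypotheses are met in every Lie type. It also shows that "genus zero" must in general be replaced by the vanishing of a Prym variety. All statements are formal in $\hbar$.

## 2. Definitions and results

### 2.1. Topological type

Let $\mathfrak g$ be a complex simple Lie algebra of rank $r$, with adjoint group $G$, Cartan subalgebra $\mathfrak h$ and Weyl group $\mathsf W$. The invariant form $\langle\,,\rangle$ gives long roots square length $2$. An element is *regular* if its centralizer has minimal dimension; it need not be semisimple. We write $\mathcal O$ and $K$ for the structure and canonical sheaves of $\mathbb P^1$, and omit tensor signs.

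A *system* is a series
$$\Phi=L\,dx=\varphi+\hbar\varphi_1+\hbar^2\varphi_2+\cdots$$
of rational $\mathfrak g$-valued forms, with poles in a fixed finite set and with $\varphi$ generically regular semisimple. Gauge transformations act by $u\cdot\Phi=\mathrm{Ad}_u\Phi+\hbar\,du\,u^{-1}$. Holomorphy of a series is meant coefficientwise. A point is *ordinary* if $\Phi$ is holomorphic and $\varphi$ is regular semisimple there.

The kernel $\mathfrak c\subset\mathfrak g\mathcal O$ of $\mathrm{ad}\,\varphi$ is a subbundle of rank $r$ with abelian fibres. A *branch point* is a point $p$ where $\mathfrak c_p$ is not a Cartan subalgebra. Elsewhere, locally $\mathfrak c=\mathrm{Ad}_{u_0}\mathfrak h$, and we call the sections $\mathrm{Ad}_{u_0}E$, $E\in\mathfrak h$, *flat*. Their derivatives lie in $[\mathfrak g,\mathfrak c]$, so they are orthogonal to $\mathfrak c$. Their monodromy group is a subgroup $\Gamma\subset\mathsf W$.

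Near an ordinary point, $\Phi=u\cdot\Lambda$ with $\Lambda$ valued in $\mathfrak h$ and $u=u_0+O(\hbar)$ (Lemma 6). The series $u$ is unique up to right multiplication by a series in the normalizer of $\mathfrak h$. Hence
$$M(\mathrm{Ad}_{u_0}E)=\mathrm{Ad}_uE$$
defines an $\mathcal O$-linear map on $\mathfrak c$, with $M(c)=c+O(\hbar)$. This is the usual $\Psi E\Psi^{-1}$. It is single-valued and can be constructed over a finite extension of $\mathbb C(x)$, so its coefficients are rational.

For $c_i\in\mathfrak c_{x_i}$ and $M_i=M(c_i)$, put
$$W_1=\hbar^{-1}\langle\Phi,M_1\rangle,\qquad
W_n=-\frac1n\sum_{\sigma\in S_n}\frac{\operatorname{Tr}(M_{\sigma(1)}\cdots M_{\sigma(n)})}{\prod_{i\in\mathbb Z/n}(x_{\sigma(i)}-x_{\sigma(i+1)})}\,dx_1\cdots dx_n .$$
The trace is taken in a faithful representation and scaled so that $\operatorname{Tr}XY=\langle X,Y\rangle$. Up to sign and normalization, these are the correlators of [BEM2, MO]. They are series of rational sections of $(\mathfrak c^*K)^{\boxtimes n}$. They are invariant under Möbius transformations and constant conjugation.

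**Definition.** $\Phi$ is of *topological type* if the following hold.

* **(T1)** $\mathfrak c\cong\mathcal O(-1)^r$.
* **(T2)** $W_n=\sum_{g\ge0}\hbar^{2g-2+n}\omega_{g,n}$ for all $n\geq1$.
* **(T3)** We have
$$\omega_{0,1}=\langle\varphi,\cdot\,\rangle,\qquad \omega_{0,2}=B:=\frac{\langle c_1,c_2\rangle\,dx_1dx_2}{(x_1-x_2)^2},$$
and all other $\omega_{g,n}$ have poles only at branch points.

To compare with the usual definition, suppose $\mathfrak h^\Gamma=0$, and let $\pi:\Sigma\to\mathbb P^1$ be the normalized cameral curve [Do]. The sheaf $\bar{\mathfrak c}=(\pi_*\mathcal O_\Sigma\otimes\mathfrak h)^{\mathsf W}$ consists of the meromorphic sections of $\mathfrak c$ with bounded eigenvalues. It contains $\mathfrak c$ with torsion quotient, and $H^0(\bar{\mathfrak c})=\mathfrak h^\Gamma=0$. So (T1) forces $\mathfrak c=\bar{\mathfrak c}$ and $(H^1(\Sigma,\mathcal O)\otimes\mathfrak h)^{\mathsf W}=0$. Thus the Prym variety has dimension zero, and our branch points are those of $\pi$.

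For $\mathfrak{sl}_N$, the condition $\mathfrak h^\Gamma=0$ says that the spectral curve is irreducible. Its normalization then has genus zero by (T1), and its Bergman kernel is $B+\frac1N\frac{dx_1dx_2}{(x_1-x_2)^2}$. Condition (T2) contains the expansion, parity and leading order properties of [MO].

### 2.2. The main theorem

A *Lax pair* is a system $\Phi$ together with a series $A=A_0+\hbar A_1+\cdots$ of rational $\mathfrak g$-valued functions. Both depend holomorphically on a time $t$, have poles only at the poles $a_\nu(t)$ of $\varphi$, and satisfy
$$\hbar\,\partial_tL-\hbar\,\partial_xA=[A,L].\tag{1}$$
Fix $t$ and put $\mathcal E=\mathfrak gK+[\mathfrak g\mathcal O,\varphi]$. We make three assumptions.

* **(L1)** At each pole, the leading Laurent coefficient of $\varphi$ is regular, and $\Phi-\mathrm{Ad}_u\varphi$ is holomorphic for some local holomorphic $u\equiv1 \bmod\hbar$.
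* **(L2)** No nonzero constant element of $\mathfrak g$ commutes with $\varphi$.
* **(L3)** Every $v\in H^0(\mathcal E)$ equals $[A_0,v']+[a,\varphi]$, with $v'\in H^0(\mathcal E)$ and $a$ rational with poles only at the $a_\nu$.

Condition (L1) says that the polar parts of $\Phi$ lie on regular coadjoint orbits independent of $\hbar$, as in [MO]. Condition (L2) says that $\varphi$ is a smooth orbifold point of the reduced phase space, with tangent space $H^0(\mathcal E)/[\mathfrak g,\varphi]$.

By (1), $\varphi$ is an equilibrium of the isomonodromic Hamiltonian at frozen time. The linearized vector field is $v\mapsto[A_0,v]+[\delta_vA,\varphi]$. So **(L3) holds whenever this equilibrium is nondegenerate**.

**Theorem 1.** *Let $(\Phi,A)$ be a Lax pair satisfying (L1)–(L3). If $\mathfrak g$ is not simply laced, assume $\Gamma=\mathsf W$. Then $\Phi$ is of topological type.*

We make no claim for degenerate equilibria, or for $\Gamma\ne\mathsf W$ in types $B,C,F,G$. Condition (L1) also excludes some ramified poles allowed in [BEM1].

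### 2.3. Split systems and the recursion

A *chart* for $\varphi$ is a disc, a Levi subalgebra $\mathfrak l=\mathfrak z\oplus\bigoplus_j\mathfrak l_j$ (centre and simple factors), and a holomorphic $G$-valued map $u_0$, such that
$$\psi:=\mathrm{Ad}_{u_0}^{-1}\varphi=\psi_{\mathfrak z}+\sum_jX_j\theta_j .$$
Here $\psi_{\mathfrak z}$ is a meromorphic $\mathfrak z$-valued form, $\theta_j$ is a scalar meromorphic form without zeros, and $X_j$ is holomorphic with values in the regular elements of $\mathfrak l_j$. The chart is *minimal at $p$* if all $X_j(p)$ are nilpotent.

We call $\varphi$ *admissible* if it satisfies (T1) and has a chart at every point. We call $\Phi$ *split* if near every point, in some chart,
$$\Phi=u\cdot(\psi+\hbar\eta),\tag{2}$$
where $u\equiv u_0\bmod\hbar$ is holomorphic and $\eta$ is holomorphic and $\mathfrak l$-valued.

**Theorem 2.** *Under (L1)–(L3), $\varphi$ is admissible and $\Phi$ is split.*

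**Theorem 3.** *Every admissible $\varphi$ is the classical limit of a split system. This system is unique up to conjugation by a constant element of $G(\mathbb C[[\hbar]])$.*

We call $\varphi$ *simple* if, at each branch point, every factor of a minimal chart satisfies the following two conditions. Let $\zeta$ be a local coordinate.

1. Up to constant conjugation, $X_j=f+\zeta Y(\zeta)$. Here $f$ is the sum of the negative simple root vectors of $\mathfrak l_j$, and $Y(0)$ has a nonzero component along the highest root vector $e_{\max}$.
2. Either $\theta_j$ has a pole of order at least $2$ (a *twisted factor*), or $\mathfrak l_j\cong\mathfrak{sl}_2$ and $\theta_j$ has at most a simple pole (a *turning factor*).

For an $\mathfrak{sl}_2$ factor, condition 1 says that $\langle X_j,X_j\rangle$ has a simple zero. A turning factor over a point $b_j$ has a coroot $H_j$. It is a flat section of $\mathfrak c$ on a punctured neighbourhood of $b_j$, defined up to sign.

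**Theorem 4.** *Let $\Phi$ be split, with $\varphi$ admissible.*

*(a) If $\mathfrak g$ is simply laced and $\varphi$ is simple, then $\Phi$ is of topological type. For $2g-1+n>0$ and $I=(c_1,\dots,c_n)$,*
$$\omega_{g,n+1}(c_0,I)=-\sum_j\operatorname*{Res}_{x=b_j}\frac{\int_{b_j}^xB(c_0,H_j)}{4\,\omega_{0,1}(H_j)}\Big[\omega_{g-1,n+2}(H_j,H_j,I)+{\sum}'\omega_{g_1,1+|I_1|}(H_j,I_1)\,\omega_{g_2,1+|I_2|}(H_j,I_2)\Big].\tag{3}$$
*The index $j$ runs over the turning factors. The primed sum runs over $g_1+g_2=g$ and $I_1\sqcup I_2=I$, omitting terms with $\omega_{0,1}$. On the diagonal, $\omega_{0,2}(H_j,H_j)$ is regularized by subtracting $2\,dx\,dx'/(x-x')^2$.*

*(b) If $\mathfrak g$ is simply laced and $\varphi$ is arbitrary, then $\Phi$ is of topological type. Its $\omega_{g,n}$ are limits of those of simple admissible fields.*

*(c) Let $\mathfrak g$ be of type $B_r,C_r,F_4,G_2$, embedded by folding in $\tilde{\mathfrak g}$ of type $D_{r+1},A_{2r-1},E_6,D_4$. If $\Gamma=\mathsf W$, then $\Phi$ is split and $\varphi$ is admissible for $\tilde{\mathfrak g}$, and simplicity is preserved. The system $\Phi$ is of topological type, and its correlators are the restrictions of those for $\tilde{\mathfrak g}$.*

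For $\mathfrak{sl}_N$ one has $\omega(H_j,\dots)=\omega(z,\dots)-\omega(\bar z,\dots)$, where $z\mapsto\bar z$ is the local involution. So (3) is the recursion of [EO], written in terms of odd parts.

Theorem 1 follows from Theorems 2 and 4.

For a Lax pair, let $\Theta_\nu$ be the singular part at $a_\nu$ of a primitive of $\varphi$, computed in a flat frame. The formula of Jimbo, Miwa and Ueno [JMU], written through $W_1$ as in [BBE], defines the tau function:
$$\partial_t\log\tau=-\hbar^{-1}\sum_\nu\operatorname*{Res}_{a_\nu}\Big(W_1(\partial_t\Theta_\nu)-\hbar^{-1}\langle d\Theta_\nu,\partial_t\Theta_\nu\rangle\Big).\tag{4}$$

**Theorem 5.** *Assume the hypotheses of Theorem 1 for $t$ in a disc. Suppose that $\varphi$ is simple and that its branch points vary holomorphically with constant type. Suppose also that turning factors do not lie at poles, and that twisted factors lie at points independent of $t$. Then $\log\tau=\sum_{g\geq0}\hbar^{2g-2}F_g$ up to a constant, and for $g\ge2$,*
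$$F_g=\frac1{2-2g}\sum_b\operatorname*{Res}_b\ \omega_{g,1}(S).$$
*Here $b$ runs over the points carrying turning factors, and $S$ is a local holomorphic section of $\mathfrak c$ with $d\langle S,E\rangle=\langle\varphi,E\rangle$ for all flat $E$.*

## 3. Local preliminaries

The first lemma is the classical block diagonalization of WKB theory.

**Lemma 6.** *Let $\partial$ be a holomorphic vector field near a point $p$ of a complex manifold. Let $X=X_0+\hbar X_1+\cdots$ be holomorphic with values in a reductive Lie algebra. Let $\mathfrak m$ be the centralizer of the semisimple part of $X_0(p)$.*

*(a) A holomorphic conjugation, trivial at $p$, makes $X_0$ take values in $\mathfrak m$.*

*(b) After this, a gauge transformation $u\equiv1\bmod\hbar$ of $\hbar\partial-X$ makes $X$ take values in $\mathfrak m$. If $\partial$ and $X-X_0$ are divisible by a function $\chi$, then so are $\log u$ and the new $X-X_0$.*

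*Proof.* The operator $\mathrm{ad}\,X_0(p)$ is invertible on $\mathfrak m^\perp$. So $(u,Y)\mapsto\mathrm{Ad}_uY$, for $Y\in\mathfrak m$, is a submersion at $(1,X_0(p))$. This gives (a).

For (b), remove the $\mathfrak m^\perp$-component $X_k^\perp$ of $X_k$, successively in $k$, by $e^{\hbar^k\xi}$ with $\xi\in\mathfrak m^\perp$ and $[\xi,X_0]=-X_k^\perp$. Each step preserves the divisibility. ∎

**Lemma 7.** *If $\varphi$ has a chart at $p$, it has a minimal one. Condition (2) does not depend on the chart.*

*Proof.* Apply Lemma 6 in each factor $\mathfrak l_j$, with $\partial=1/\theta_j$ and $\chi=d\zeta/\theta_j$. The nilpotent part of a regular element is regular in the centralizer of its semisimple part. So (a) produces a minimal chart. By (b), condition (2) in the old chart implies (2) in the new one. The converse is immediate.

Now take two minimal charts. Conjugating their Levi subalgebras, we may assume $u_0(p)=u_0'(p)=1$. In any chart,
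$$\mathrm{Ad}_{u_0}^{-1}\mathfrak c=\mathfrak z\mathcal O\oplus\bigoplus_j\ker(\mathrm{ad}\,X_j|_{\mathfrak l_j}).$$
The centralizer of a regular nilpotent element of $\mathfrak l_j$ consists of nilpotent elements, while flat sections have constant eigenvalues. So the flat sections that extend holomorphically to $p$ are exactly the $\mathrm{Ad}_{u_0}z$ with $z\in\mathfrak z$.

Both charts therefore have the same $\mathfrak z$ and the same $\mathfrak l$, and $u_0^{-1}u_0'$ centralizes $\mathfrak z$. Such a change of $u_0$ preserves (2). ∎

In a chart minimal at $p$, the point $p$ is a branch point exactly when $\mathfrak l\neq\mathfrak z$. Where $\varphi$ is holomorphic and regular, we may take $\mathfrak l=\mathfrak g$, and (2) just says that $\Phi$ is holomorphic.

## 4. Proof of Theorem 2

**Property (T1).** Pairing with $\mathfrak c$ gives a surjection $\mathcal E\to\mathfrak c^*K$. Its kernel $\mathcal N$ contains $[\mathfrak g\mathcal O,\varphi]$, and the quotient
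$$\mathcal T=\mathcal N/[\mathfrak g\mathcal O,\varphi]$$
is a torsion sheaf. The sheaf $[\mathfrak g\mathcal O,\varphi]$ is a quotient of a trivial bundle, so it has no $H^1$. Hence $H^1(\mathcal N)=0$, and both maps
$$H^0(\mathcal E)\to H^0(\mathfrak c^*K),\qquad H^0(\mathcal N)\to H^0(\mathcal T)$$
are onto.

By (1), $A_0$ is a rational section of $\mathfrak c$. So every expression $[A_0,v']+[a,\varphi]$ is orthogonal to $\mathfrak c$. By (L3), the first map is zero. Thus $H^0(\mathfrak c^*K)=0$ and $H^0(\mathcal E)=H^0(\mathcal N)$. Serre duality gives $H^1(\mathfrak c)=0$, and (L2) says that $H^0(\mathfrak c)=0$. This is (T1).

**Poles.** At a pole, (L1) gives a chart with $\mathfrak l=\mathfrak g$, and it gives (2).

**Other points.** Let $p$ not be a pole. Write $\Phi=L\,d\zeta$ in a local coordinate. Let $X$ and $Y$ be the values at $p$ of the classical limits of $L$ and $A$. They lie in $\mathfrak c_p$. Let $\mathfrak l$ be the common centralizer of their semisimple parts. It is a Levi subalgebra containing $\mathfrak c_p$.

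The fibre of $\mathcal T$ at $p$ is $\mathfrak c_p^\perp/[\mathfrak g,X]$, and $H^0(\mathcal E)$ maps onto it. By (L3), $\mathrm{ad}\,Y$ is surjective on this fibre. The decomposition $\mathfrak g=\mathfrak l\oplus\mathfrak l^\perp$ gives the fibre a direct summand
$$(\mathfrak c_p^\perp\cap\mathfrak l)/[\mathfrak l,X].$$
On this summand $\mathrm{ad}\,Y$ is both surjective and nilpotent, so the summand is zero. Therefore $[\mathfrak l,X]$ has codimension $r$ in $\mathfrak l$. That is, $X$ is regular in $\mathfrak l$.

For generic $\kappa\in\mathbb C$, the semisimple part of $X+\kappa Y$ has centralizer $\mathfrak l$. Apply Lemma 6 in the variables $(\zeta,t)$ to
$$\partial=\partial_\zeta+\kappa\partial_t,\qquad Z=L+\kappa A .$$
After a holomorphic gauge transformation, $Z$ is $\mathfrak l$-valued. Equation (1) is gauge invariant and gives $\hbar\partial L-\hbar\partial_\zeta Z=[Z,L]$. Its $\mathfrak l^\perp$-component is
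$$\hbar\,\partial L^\perp=[Z,L^\perp].$$
The lowest nonzero coefficient of $L^\perp$ would be killed by $\mathrm{ad}\,Z_0$, which is invertible on $\mathfrak l^\perp$. So $L^\perp=0$.

Now $L$ is holomorphic and $\mathfrak l$-valued, and its classical value $X$ at $p$ is regular in $\mathfrak l$. This gives a chart with $\theta_j=d\zeta$, in which (2) holds. ∎

## 5. Proof of Theorem 3

In a chart, put $\mathcal F=\mathrm{Ad}_{u_0}(\mathfrak lK)+[\mathfrak g\mathcal O,\varphi]$.

*Claim. Let $k\ge1$. If two split germs agree modulo $\hbar^k$, their coefficients of $\hbar^k$ differ by a germ of $\mathcal F$. Starting from any split germ, every such difference occurs.*

For the second assertion, replace $u$ by $ue^{\hbar^k\xi}$ and change $\eta$ at order $\hbar^{k-1}$.

For the first, a gauge transformation reduces us to the germs $\psi+\hbar\eta$ and $u\cdot(\psi+\hbar\eta')$, with $\log u=\hbar^i\xi+O(\hbar^{i+1})$ and $i\ge1$. Suppose $i<k$. Comparing coefficients of $\hbar^i$ shows that $[\xi,\psi]$ is holomorphic and $\mathfrak l$-valued. Since $\mathrm{ad}\,\psi$ is generically injective on $\mathfrak l^\perp$, the function $\xi$ is $\mathfrak l$-valued. Then $e^{\hbar^i\xi}$ preserves the set of germs of the form $\psi+\hbar\eta'$. We can absorb it into $\eta'$ and increase $i$. Once $i\ge k$, the assertion is clear. This proves the claim.

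By the claim and Lemma 7, $\mathcal F$ is a well-defined sheaf on $\mathbb P^1$. Pairing with $\mathfrak c$ gives an exact sequence
$$0\to[\mathfrak g\mathcal O,\varphi]\to\mathcal F\to\mathfrak c^*K\to0 .\tag{5}$$
To check exactness in the middle, note that $\mathrm{ad}\,X_j$ has constant rank. So a holomorphic $\mathfrak l$-valued form orthogonal to $\mathrm{Ad}_{u_0}^{-1}\mathfrak c$ equals
$$\sum_j[\xi_j,X_j]\,d\zeta=\Big[\sum_j\xi_j\frac{d\zeta}{\theta_j},\ \psi\Big],$$
with $\xi_j$ holomorphic and $\mathfrak l_j$-valued.

By (T1), $\mathfrak c$ and $\mathfrak c^*K$ have no cohomology. Also $[\mathfrak g\mathcal O,\varphi]\cong\mathfrak g\mathcal O/\mathfrak c$. So (5) gives
$$H^1(\mathcal F)=0,\qquad H^0(\mathcal F)=[\mathfrak g,\varphi].$$

Suppose that $\varphi+\dots+\hbar^{k-1}\varphi_{k-1}$ is split modulo $\hbar^k$. The local choices of $\varphi_k$ that make it split modulo $\hbar^{k+1}$ form an $\mathcal F$-torsor. Hence a global choice exists. It is unique up to conjugation by $e^{\hbar^k\xi}$ with $\xi\in\mathfrak g$.

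By the claim, the local data $u$ and $\hbar\eta$ need only be changed at order $\hbar^k$ in this step. So they converge $\hbar$-adically, and the resulting series is split. ∎

**Parameters.** Suppose that an admissible field and finitely many charts covering $\mathbb P^1$ depend holomorphically on $s$ in a ball $\mathbb B$. The same proof works on $\mathbb P^1\times\mathbb B$. The outer terms of (5) are vector bundles without fibrewise $H^1$, and $\mathbb B$ is Stein, so again $H^1(\mathcal F)=0$. Thus the split system can be chosen holomorphic in $s$.

## 6. Proof of Theorem 4(a)

In §§6.1–6.2, $\mathfrak g$ and the split system $\Phi$ are arbitrary.

### 6.1. Inserting variables

We realize the insertion operator of [BeE, BBE] as a gauge transformation. Fix distinct finite ordinary points $x_1,\dots,x_n$, elements $c_i\in\mathfrak c_{x_i}$, and commuting variables with $\epsilon_i^2=0$. We suppress the factors $dx_i$.

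**Lemma 8.** *There is a gauge transformation $\gamma$ over $\mathbb C[\epsilon][[\hbar]]$, holomorphic on $\mathbb P^1\setminus\{x_i\}$, with the following property. The correlators formed from $\Phi^\epsilon=\gamma\cdot\Phi$ and $M^\epsilon=\mathrm{Ad}_\gamma M$ are*
$$W_k^\epsilon=\sum_{I'\subset I}\Big(\prod_{i\in I'}\epsilon_i\Big)W_{k+|I'|}(\,\cdot\,,I')\qquad(k\ge1).$$

*Proof.* For one point $x_*$, take $\gamma=\exp\big(\epsilon M_*/(x_*-x)\big)$. Then $W_1$ changes by $\langle\gamma^{-1}d\gamma,M\rangle=\epsilon W_2$.

In a cyclic trace, the variation inserts $M_*$ between each pair of consecutive factors $M_a,M_b$, with coefficient
$$\frac1{x_*-x_b}-\frac1{x_*-x_a}=\frac{x_a-x_b}{(x_a-x_*)(x_*-x_b)}.$$
So $W_k$ changes by $\epsilon W_{k+1}$. This identity holds over any coefficient algebra. Iterate it, using at each step the $M$ already transformed. ∎

In particular, the $W_n$ do not depend on the chosen representation.

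Write $\Phi^\epsilon=\hbar J\,dx$. For flat $E,E'$, the sections $M^\epsilon(E)$ and $M^\epsilon(E')$ commute, have pairing $\langle E,E'\rangle$, and satisfy $\partial_xM^\epsilon=[J,M^\epsilon]$. Taylor expansion gives
$$W_2^\epsilon\big(E(x),E'(x')\big)=\Big(\frac{\langle E,E'\rangle}{(x-x')^2}+\frac12\big\langle J,[M^\epsilon(E),[M^\epsilon(E'),J]]\big\rangle+O(x-x')\Big)dx\,dx'.\tag{6}$$
The terms with a single commutator vanish because $M^\epsilon(E)$ and $M^\epsilon(E')$ commute. By Lemma 8, neither $W_2-B$ nor any $W_n$ with $n\ge3$ has a pole on a diagonal.

### 6.2. The pole property

Put $w=W_1^\epsilon-\hbar^{-1}\langle\varphi,\cdot\,\rangle$. This is a power series in $\hbar$.

Take a minimal chart at $p\notin\{x_i\}$, and use $u_0$ to identify $\mathfrak c$ with the centralizer of $\psi$. Let $\tilde M$ be the map $M$ of the system $\psi+\hbar\eta$ in (2). It is the identity on $\mathfrak z$, and it is computed separately in each factor $\mathfrak l_j$. We have
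$$M^\epsilon=\mathrm{Ad}_{\gamma u}\tilde M,\qquad \mathrm{Ad}_{\gamma u}^{-1}\Phi^\epsilon=\psi+\hbar\beta,$$
where $\beta=\eta+(\gamma u)^{-1}d(\gamma u)$ is holomorphic at $p$. Thus
$$w(c)=\hbar^{-1}\langle\psi,\tilde M(c)-c\rangle+\langle\beta,\tilde M(c)\rangle.\tag{7}$$

For $c\in\mathfrak z$, this is holomorphic at $p$. In particular, $w$ is holomorphic at $p$ if $p$ is not a branch point. Together with (6), this shows that **(T2) implies (T3) for every split system**.

### 6.3. Twisted factors

Consider a twisted factor $X\theta$. Let $k\ge2$ be the pole order of $\theta$, let $h$ be the Coxeter number of the factor, and let $\rho^\vee$ be its half-sum of positive coroots. Put $\zeta=z^h$ and $v=z^{-\rho^\vee}$.

The eigenvalues of $\mathrm{ad}\,\rho^\vee$ lie between $1-h$ and $h-1$. So $\mathrm{Ad}_vX=z\hat X(z)$, where $\hat X$ is holomorphic and $\hat X(0)=f+a\,e_{\max}$ with $a\ne0$. This element is regular semisimple [Ko]. Also, $\mathrm{Ad}_v$ takes forms holomorphic in $\zeta$ to forms holomorphic in $z$.

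The form $z\theta$ has a pole of order $d=h(k-1)\ge2$ in $z$. After the gauge transformation $v$, which adds $-\hbar\rho^\vee dz/z$, this factor of the system becomes
$$\big(\hat X+\hbar\,O(z^{d-1})\big)\,z\theta .$$
Apply Lemma 6 with $\chi=z^{d-1}$. For a flat section $E$ of this factor, we get
$$\mathrm{Ad}_v\tilde M(E)=\mathrm{Ad}_{e^\xi}\hat E,\qquad \xi=O(z^{d-1}),$$
where $\hat E=\mathrm{Ad}_vE$ is holomorphic and commutes with $\hat X$.

It follows that $\tilde M(E)=O(z^{1-h})$, so the second term of (7) is holomorphic in $z$. Since $\langle\hat X,[\xi,\hat E]\rangle=0$, the first term is $O(z^{2d-2})\,z\theta$, which is holomorphic too.

A holomorphic section $c$ of this factor of $\mathfrak c$ has bounded coefficients in a flat frame. So $w(c)$ is holomorphic in $z$ and single-valued in $\zeta$. Hence it is holomorphic at $p$.

### 6.4. Turning factors

Now let $\mathfrak g$ be simply laced, and choose $x$ so that $\infty$ is not a branch point. Consider a turning factor $\mathfrak s\cong\mathfrak{sl}_2$, with component $X\theta$ and coroot $H$.

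All roots other than the two roots of $\mathfrak s$ take the values $0,\pm1$ on the coroot. So there is an orthogonal decomposition of $\mathfrak s$-modules
$$\mathfrak g=\mathfrak s\oplus\mathfrak g_0\oplus\mathfrak g_1,$$
where $\mathfrak g_0$ is trivial and $\mathfrak g_1$ is a sum of two-dimensional modules. Moreover $\mathfrak l\subset\mathfrak s\oplus\mathfrak g_0$.

Take any $H'\in\mathfrak s$ with $\langle H',H'\rangle=2$. The operator $(\mathrm{ad}\,H')^2$ is $0$ on $\mathfrak g_0$, is $1$ on $\mathfrak g_1$, and is $Y\mapsto4Y-2\langle H',Y\rangle H'$ on $\mathfrak s$. Therefore
$$\langle H',Y\rangle^2+\tfrac12\langle Y,(\mathrm{ad}\,H')^2Y\rangle=2\langle Y_{\mathfrak s},Y_{\mathfrak s}\rangle+\tfrac12\langle Y_1,Y_1\rangle=:Q(Y).\tag{8}$$
The right side does not depend on $H'$. This is a classical analogue of the equality of the Sugawara and Cartan stress tensors in the Frenkel–Kac construction [FK].

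Take $H'=\tilde M(H)$ and $Y=\hbar^{-1}\psi+\beta$. By (6) and (8),
$$W_1^\epsilon(H)^2+W_2^{\epsilon,\mathrm{reg}}(H,H)=\hbar^{-2}\langle\varphi,H\rangle^2+4\hbar^{-1}\theta\langle X,\beta\rangle+Q(\beta).\tag{9}$$
Since $X=\frac12\langle X,H\rangle H$, we have $\langle\varphi,H\rangle\,w(H)=2\theta\,w(X)$. As $\theta$ has no zeros, (9) shows that
$$w(X)+\frac{\hbar}{4\theta}\Big(w(H)^2+W_2^{\epsilon,\mathrm{reg}}(H,H)\Big)\quad\text{is holomorphic at }p.\tag{10}$$

### 6.5. The recursion

We pass from these loop equations to a recursion as in [BEO], but without assuming a genus expansion. Put $w_1=W_1-\hbar^{-1}\langle\varphi,\cdot\,\rangle$, and $w_n=W_n$ for $n\ge2$.

By (T1), any $c_0\in\mathfrak c_{x_0}$ equals $P(x_0)$ for a section $P(x)=P_0+xP_1$ of $\mathfrak c$ over $\mathbb C$. Consider the scalar form
$$w_{n+1}(P,I)-\delta_{n1}B(P,c_1).$$
By §§6.1–6.3, it has at most a simple pole at $\infty$, and otherwise poles only at the $b_j$. So it is the sum of its principal parts at the $b_j$.

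The component of $P$ in the $j$-th turning factor is the holomorphic multiple $\frac{\langle P,H_j\rangle}{\langle X_j,H_j\rangle}X_j$ of $X_j$. Hence (10) and Lemma 8 give
$$w_{n+1}(c_0,I)=\delta_{n1}B(c_0,c_1)-\hbar\sum_j\operatorname*{Res}_{x=b_j}\frac{\langle P,H_j\rangle\,dx_0}{4(x_0-x)\langle\varphi,H_j\rangle}\Big[w^{\mathrm{reg}}_{n+2}(H_j,H_j,I)+\sum_{I_1\sqcup I_2=I}w_{1+|I_1|}(H_j,I_1)\,w_{1+|I_2|}(H_j,I_2)\Big].\tag{11}$$

Since $\partial_xH_j$ is orthogonal to $\mathfrak c$ and $P$ is linear,
$$\partial_x\frac{\langle P(x),H_j(x)\rangle}{x_0-x}=\frac{\langle P(x_0),H_j(x)\rangle}{(x_0-x)^2}.$$
Also $\langle P,H_j\rangle$ vanishes at $b_j$. So the kernel in (11) is the kernel in (3).

We claim that $[\hbar^k]w_n=0$ unless $k=2g-2+n$ for an integer $g\ge0$. For $k=0$, equation (11) leaves only $[\hbar^0]w_2=B$. For $k>0$, it expresses $[\hbar^k]w_{n+1}$ through coefficients of lower order. By induction, a nonzero term requires
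$$k-1=2g'-2+(n+2)\quad\text{or}\quad k-1=(2g_1-1+|I_1|)+(2g_2-1+|I_2|).$$
In both cases $k=2g-2+(n+1)$, with $g=g'+1$ or $g=g_1+g_2$.

This proves (T2), and hence (T3). The coefficients of (11) are then exactly (3). ∎

## 7. Proof of Theorem 4(b) and (c)

**Lemma 9.** *For any $\mathfrak g$, an admissible $\varphi$ is the member $s=0$ of a family of admissible fields $\varphi_s$, $s\in\mathbb B$, with the following properties.*

1. *The fields, and finitely many charts covering $\mathbb P^1$, are holomorphic in $s$.*
2. *The monodromy group of $\varphi_s$ contains $\Gamma$.*
3. *For a dense set of $s$, the field $\varphi_s$ is simple and has exactly $2r$ branch points, each with a single factor, which is a turning factor.*

*Proof.* Choose disjoint discs with minimal charts around the points where $\varphi$ has a pole or is not regular semisimple. Do the same around two further points $q_1,q_2$. Take the charts to extend beyond the closed discs. In each chart, replace $X_j$ by $X_j+s_j$ with a small constant $s_j\in\mathfrak l_j$. Let $s$ be the collection of all the $s_j$. This gives local models, each with its centralizer bundle.

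*Gluing the centralizers.* Near each boundary circle, $\mathfrak c$ is a bundle of Cartan subalgebras. By the inverse function theorem, the new centralizer is conjugate to $\mathfrak c$ there by the exponential of a unique small section of $\mathfrak c^\perp$. Use these conjugations as transition functions of a $G$-bundle on $\mathbb P^1\times\mathbb B$.

This bundle is trivial at $s=0$. The trivial bundle on $\mathbb P^1$ is rigid, so the trivialization extends after shrinking $\mathbb B$. We obtain subbundles $\mathfrak c_s\subset\mathfrak g\mathcal O$. They satisfy (T1) by semicontinuity. They are conjugate to $\mathfrak c$ outside the discs, which gives property 2.

*Constructing the field.* The bundle $\mathfrak c_sK(q_1+q_2)\cong\mathcal O(-1)^r$ has no cohomology. So there is a unique meromorphic section $\varphi_s$ of $\mathfrak c_sK$ with the principal parts of the local models, up to simple poles at $q_1,q_2$. It is holomorphic in $s$ and equals $\varphi$ at $s=0$.

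Near $q_1,q_2$ the Levi subalgebra is abelian, so the charts persist. In the other discs, $\varphi_s$ differs from the local model by a small holomorphic section of $\mathfrak c_sK$. This changes $X_j+s_j$ by a small holomorphic term, so these charts persist too. Outside the discs, $\varphi_s$ stays regular semisimple. This gives property 1.

*Genericity.* Among the regular elements of $[\mathfrak l,\mathfrak l]$, the non-semisimple ones form a hypersurface. Outside a subset of codimension two in $[\mathfrak l,\mathfrak l]$, the semisimple part of such an element has a centralizer with derived algebra $\mathfrak s\cong\mathfrak{sl}_2$. By Lemma 6(a), the hypersurface is smooth there, with local equation $\langle Y_{\mathfrak s},Y_{\mathfrak s}\rangle=0$.

The map $(x,s)\mapsto(X_j(x)+s_j)_j$ is a submersion, even at fixed $x$. By Sard's theorem, for almost all $s$ the resulting curve meets the hypersurface only in this smooth part, transversally, and away from the poles. Each branch point of $\mathfrak c_s$ then carries just one factor, and it is a turning factor.

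Finally, the determinant of $\langle\,,\rangle$ on $\mathfrak c_s$ is a section of $(\det\mathfrak c_s^*)^2$. It has one simple zero for each turning factor, and no other zeros. Therefore
$$\#\{\text{turning factors}\}=-2\deg\mathfrak c_s=2r.\tag{12}$$
∎

**Proof of (b).** By §5, the fields $\varphi_s$ have split quantizations $\Phi_s$ that are holomorphic in $s$. By uniqueness, $\Phi_0$ has the same correlators as $\Phi$. At distinct ordinary points, every coefficient of $W_n$ is holomorphic in $s$.

By (a), the coefficients forbidden by (T2) vanish for a dense set of $s$. So they vanish at $s=0$, and the other coefficients are the stated limits. Property (T3) follows from §6.2. ∎

**Proof of (c).** Folding is used in a similar way for Drinfeld–Sokolov hierarchies in [LRZ]. Let $m\in\{2,3\}$ be the order of the diagram automorphism. We recall the standard facts.

* The normalized form of $\tilde{\mathfrak g}$ restricts to that of $\mathfrak g$.
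* Roots of $\tilde{\mathfrak g}$ restrict to roots of $\mathfrak g$. A long root has one preimage, and a short root has $m$ mutually orthogonal preimages.
* A standard Levi subalgebra $\mathfrak l$ lies in the Levi subalgebra $\tilde{\mathfrak l}$ defined by the preimages of its simple roots, and $\mathfrak z\subset\tilde{\mathfrak z}$.
* Each simple factor of $\tilde{\mathfrak l}$ receives exactly one simple factor of $\mathfrak l$, by an isomorphism or a folding. This map preserves $f$, $\rho^\vee$ and the highest root line.

Hence minimal charts remain minimal charts for $\tilde{\mathfrak g}$. Splitness and simplicity are preserved, and $M$ and $W_n$ restrict correctly. It remains to prove (T1) for the centralizer $\tilde{\mathfrak c}\subset\tilde{\mathfrak g}\mathcal O$.

A global section of $\tilde{\mathfrak c}$ is constant, hence flat and $\Gamma$-invariant. But $\Gamma=\mathsf W$ contains a Coxeter element of $\tilde{\mathfrak g}$, which fixes no nonzero vector. So $H^0(\tilde{\mathfrak c})=0$, and every line summand of $\tilde{\mathfrak c}$ has degree at most $-1$. It suffices to show that $\deg\tilde{\mathfrak c}=-\operatorname{rank}\tilde{\mathfrak g}$.

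For small $s$, the charts of Lemma 9 are also charts for $\tilde{\mathfrak g}$. So the $\tilde{\mathfrak c}_s$ form a family of bundles, and we may compute the degree at a generic $s$. Let $n_l$ and $n_s$ be the numbers of branch points with long and short roots. Let $r_l$ and $r_s$ be the numbers of long and short simple roots.

Killing the long simple reflections defines a surjection $\mathsf W\to S_{r_s+1}$. It sends long reflections to $1$ and short reflections to transpositions. The monodromy therefore defines a connected cover of $\mathbb P^1$ of degree $r_s+1$ with $n_s$ simple branch points. By Riemann–Hurwitz, $n_s\ge2r_s$. Likewise $n_l\ge2r_l$. Since $n_l+n_s=2r$, both are equalities.

The count (12), applied in $\tilde{\mathfrak g}$, now gives
$$-\deg\tilde{\mathfrak c}=\tfrac12(n_l+m\,n_s)=r_l+m\,r_s=\operatorname{rank}\tilde{\mathfrak g}.$$
So $\varphi$ is admissible for $\tilde{\mathfrak g}$. Part (b) gives (T2) by restriction, and §6.2 gives (T3). ∎

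This completes the proof of Theorem 1.

## 8. Proof of Theorem 5

By Theorem 4(c), we may work in a simply laced algebra. We first prove the analogues of the variational and dilaton formulas of [EO].

Time derivatives are taken at fixed $x$ and in a flat frame. Pairing the coefficient of $\hbar$ in (1) with a flat section $E$ gives
$$\partial_t\omega_{0,1}(E)=d\langle A_0,E\rangle.\tag{13}$$
Let $\delta$ be either $\partial_t$ or the operator $\omega_{g,n}\mapsto(2-2g-n)\omega_{g,n}$. Put $c_\delta=A_0$ in the first case and $c_\delta=S$ in the second. Near each $b$, the section $c_\delta$ is holomorphic and $\delta\omega_{0,1}(E)=d\langle c_\delta,E\rangle$. We claim that for $(g,n)\ne(0,1)$,
$$\delta\omega_{g,n}=D\omega_{g,n}:=\sum_b\frac1{2\pi i}\oint_b\omega_{g,n+1}(c_\delta,\,\cdot\,).\tag{14}$$
Define $D\omega_{0,1}$ by the same formula, with the free variable inside one of the circles. The double pole of $B$ gives $D\omega_{0,1}=\delta\omega_{0,1}$.

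Since $b$ is not a pole, the right side of (9) is holomorphic at $b$. So the expression
$$\omega_{g-1,n+2}(H,H,I)+\sum\omega_{g_1,1+|I_1|}(H,I_1)\,\omega_{g_2,1+|I_2|}(H,I_2),\tag{15}$$
with no terms omitted, is holomorphic at $b$. By §6.2, so is $\omega_{g,n+1}(z,I)$ for $z\in\mathfrak z$.

Applying $\delta$ shows that the forms $\delta\omega$ satisfy the linearizations of these conditions. For the second choice of $\delta$, this uses the homogeneity of (15). Integrating one extra variable against $c_\delta$ shows that the forms $D\omega$ satisfy the same linearized conditions.

Put $\Delta_{g,n}=(\delta-D)\omega_{g,n}$ and induct on $2g-2+n$. By the induction hypothesis, the linearization of (15) says that $\langle\varphi,H\rangle\Delta_{g,n+1}(H,I)$ is holomorphic at $b$. So $\Delta_{g,n+1}(X,I)$ is holomorphic at $b$, and so are its central components.

There are no other poles. Indeed, the singular part of $B$ on the diagonal does not depend on $t$, and the twisted factors do not move. Since $H^0(\mathfrak c^*K)=0$, we get $\Delta_{g,n+1}=0$. This proves (14).

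By (13), $\partial_tS-A_0$ is a single-valued flat section near $b$. It therefore lies in $\mathfrak z$ and contributes no residue. Using (14) for both choices of $\delta$, we find for $g\geq 2$
$$(2-2g)\,\partial_tF_g=\sum_b\operatorname*{Res}_b\omega_{g,1}(A_0)+\sum_{b,b'}\operatorname*{Res}_b\operatorname*{Res}_{b'}\omega_{g,2}(A_0,S)=(2-2g)\sum_b\operatorname*{Res}_b\omega_{g,1}(A_0).$$

The residue theorem turns this into $\partial_tF_g=-\sum_\nu\operatorname{Res}_{a_\nu}\omega_{g,1}(A_0)$. By (13), $A_0-\partial_t\Theta_\nu$ has bounded eigenvalues at $a_\nu$, and $\omega_{g,1}$ is holomorphic there. So $\partial_tF_g$ is the coefficient of $\hbar^{2g-2}$ in (4). By (T2), no other powers of $\hbar$ occur in (4). ∎

## 9. Examples in every Lie type

**Proposition 10.** *For every simple $\mathfrak g$ and every $\ell\ge4$, the Schlesinger system with $\ell$ poles has formal solutions satisfying (L1)–(L3), with $\varphi$ simple and $\Gamma=\mathsf W$.*

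*Proof. Step 1: a centralizer bundle.* Take Chevalley generators, and write $[e_{\max},f_{\max}]=\sum n_i[e_i,f_i]$ with all $n_i>0$. The elements
$$\Lambda=\sum f_i+x\,e_{\max},\qquad\Lambda'=f_{\max}+x\sum n_ie_i$$
commute. For $x\ne0,\infty$, the element $\Lambda$ is regular semisimple, and its monodromy around $0$ is a Coxeter element [Ko].

The field $(\Lambda+x\Lambda')\,dx/(x-1)^4$ is holomorphic and regular at $0$ and $\infty$. Elsewhere it lies in the Cartan subalgebra centralizing $\Lambda$. So it has a chart at every point.

Its centralizer is generically spanned by the gradients at $\Lambda$ of the basic invariant polynomials. Give $x$ degree $h$, and give each root vector degree minus its height. Then $\Lambda$ has degree $1$, and these gradients have degrees at most $h-1$. A term containing $x^2$ has degree at least $h+1$, so the gradients are at most linear in $x$. Thus every line summand of the centralizer has degree at least $-1$. A constant section would be nilpotent at $0$ and semisimple at $1$, hence zero. This proves (T1).

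Lemma 9 now gives a bundle $\mathfrak c$ satisfying (T1), with $2r$ branch points, each with a reflection as monodromy. A Coxeter element is not a product of fewer than $r$ reflections, so exactly $r$ of these points lie near $0$ and $r$ near $\infty$. Any $r$ reflections whose product is a Coxeter element generate $\mathsf W$, since the Hurwitz action on such factorizations is transitive [Bes]. Hence $\Gamma=\mathsf W$.

*Step 2: an equilibrium.* Choose distinct finite points $a_1,\dots,a_\ell$ that are not branch points, and a regular element $R_1\in\mathfrak c_{a_1}$. By (T1), $\mathfrak c$ has a rational section $A_0=C-R_1/(x-a_1)$ with $C$ constant.

The sections $\varphi=\sum R_\nu\,dx/(x-a_\nu)$ of $\mathfrak cK(\sum a_\nu)$ with this residue $R_1$ form an affine space over $H^0(\mathcal O(\ell-4)^r)$. This bundle is globally generated, and every fibre of $\mathfrak c$ contains regular elements. So a generic such $\varphi$ has regular residues. It is also regular at the branch points and at the finitely many points where $A_0$ is not regular. In particular, it is simple.

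Since $[A_0,\varphi]=0$, the field $\varphi$ is an equilibrium of the reduced Schlesinger flow for $t=a_1$.

*Step 3: nondegeneracy.* By (T1), the tangent space $H^0(\mathcal E)/[\mathfrak g,\varphi]$ equals $H^0(\mathcal T)$, with $\mathcal T$ as in §4. The sheaf $\mathcal T$ is supported at the non-poles where $\varphi$ is not regular, and the linearized flow acts on it by $\mathrm{ad}\,A_0$. At those points $A_0$ is regular semisimple, so this action is invertible.

On a local slice to the action of $G$, the Schlesinger equation therefore reads $\hbar\dot q=\mathsf v(q,t)$, with $\partial_q\mathsf v$ invertible at the equilibrium. The implicit function theorem gives the leading term $q_0(t)$, and the higher terms are determined recursively. The resulting Lax pair satisfies (L1)–(L3). ∎

For $E_8$, these solutions have $16$ branch points. Each reflection acts on the $240$ roots as a product of $57$ transpositions. By Riemann–Hurwitz, the nontrivial component of the adjoint spectral curve has genus $217$. So the genus zero condition of [MO] cannot extend literally to all simple Lie algebras. By Theorem 1, all the other properties of topological type still hold for these solutions.
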